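\documentclass[12pt]{iopart}

\begin{document}

\title{Brownian fluctuations of kinetic energy under a non-uniform Lorentz force.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
The characteristic function of the kinetic energy gained by a charged Brownian particle is known for uniform fields, where the velocity is Gaussian. We let the magnetic field vary in space, which makes the dynamics nonlinear, and show that the uniform-field formula is extremal. For up to $2\ln 3$ velocity relaxation times, no magnetic field raises the generating function above its zero-field value. On explicit time intervals it lies between the formulas for the strongest and the weakest field present. The zero-field bound holds at all times for the time-integrated kinetic energy, the work and, on a range of the argument, the heat. For the kinetic energy itself it can fail at long times, although only by an algebraic factor. We also find the exact range of the asymptotic mean over all fields with values in a given interval, the tails of the distribution in any field, and the explicit density in uniform fields.
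\end{abstract}

\section{Introduction}

A particle immersed in a fluid gains or loses kinetic energy at every collision. In Stochastic Thermodynamics \cite{sekimoto} the resulting random increment enters the first law together with the work and the heat, and it contributes to the heat even when inertia can be ignored in the trajectories \cite{effects}.

For a charged particle in uniform electric and magnetic fields, Paraguass\'u \cite{source} obtained the characteristic function of this increment. He found that a magnetic field alone has no effect on it, and observed that a magnetic field reduces the fluctuations produced by an electric one. With an electric field present, the distribution was computed only numerically. Later work treated a free particle in a fluid with memory \cite{gomez}, and passive and active particles under a uniform force \cite{active}. These calculations, like the earlier ones for the heat \cite{vanzon,chatterjee}, rely on linear equations of motion.

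What remains true when the magnetic field is not uniform? The Lorentz force is then nonlinear, and the velocity is in general neither Gaussian nor Markovian. Such fields have been studied through the particle fluxes that they generate \cite{vuijk,abdoli}, through bounds on the precision of currents \cite{dechant}, and in the linear theory of inhomogeneous conductors \cite{herring,milton}. We know of no earlier result on the driven fluctuations of the kinetic energy in this setting.

Here we show that the formula of \cite{source} bounds the generating function of the nonlinear problem from above and from below, on explicit time intervals. The bounds hold for any strength of the electric field and any length scale of the magnetic one, and uniform fields attain them. At long times the behavior changes. A striped field can heat the particle much more than any uniform field in the same range of values, and it can push the variance above its zero-field value.

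Our main tool is an $L^p$ norm whose exponent changes in time. This device is due to Gross \cite{gross}, and Loss and Thaler used it for the heat kernels of magnetic Schr\"odinger operators \cite{loss}. We apply it after a Doob transform \cite{chetrite}, and we choose the exponent so as to control the magnetic term. For the upper bounds it runs down from infinity to one.

Section~\ref{model} defines the model, and Sec.~\ref{vel} describes the velocities. Section~\ref{char} contains the main inequalities and the results on the mean and the variance. Section~\ref{dist} treats the distribution, and Sec.~\ref{concl} concludes. The longer derivations are in the appendices.

\section{Model and Thermodynamics}\label{model}

We choose units in which the mass $m$, the friction $\gamma$ and the temperature $T$ equal one, so that time is measured in units of $m/\gamma$. Plane vectors are written as complex numbers, $v=v_x+iv_y$, with $a\cdot b=\mathrm{Re}(a^*b)$. The symbol $\nabla$ is the gradient in velocity. The Langevin equation is
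\begin{equation}
\dot r=v,\qquad \dot v=-v+i\Gamma(r)v+E+\eta(t),\label{langevin}
\end{equation}
where $\eta$ is a centered Gaussian noise with $\langle\eta_j(t)\eta_k(t')\rangle=2\delta_{jk}\delta(t-t')$. The constant electric force $E\geq0$ points along $x$.

The cyclotron frequency $\Gamma(r)$ is any smooth periodic function. Periodicity lets us normalize the position to one cell, and none of our bounds depends on the cell. At $t=0$ the particle is in the equilibrium state of $E=0$: the position is uniform in the cell, and the velocity independently has the density $M(v)=e^{-|v|^2/2}/2\pi$. Integrals over position are averages over the cell.

With $K=|v|^2/2$, the kinetic energy increment, the work and the absorbed heat in $[0,\tau]$ are
\begin{equation}
\Delta K=K_\tau-K_0,\qquad W=E\int_0^\tau v_x\,dt,\qquad Q=\Delta K-W.
\end{equation}
We study $Z(\theta)=\langle e^{\theta\Delta K}\rangle$, which is the characteristic function when $\theta=-i\lambda$. Throughout,
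\begin{equation}
s=\sqrt{1-e^{-2\tau}}.
\end{equation}
We write $Z_\omega$ for $Z$ in the uniform field $\Gamma(r)=\omega$, and $\langle\cdots\rangle_0$ for averages with the same $E$ and no magnetic field.

\section{Distributions for the velocities}\label{vel}

\subsection{Uniform Magnetic Field}

Put $\nu=1-i\omega$. The linear equation has the well-known solution
\begin{equation}
v_t=V_t+D_\omega(t),\qquad D_\omega(t)=E\,\frac{1-e^{-\nu t}}{\nu}.\label{linear}
\end{equation}
Here $V$ is a stationary isotropic Gaussian process with $\langle V_tV_0^*\rangle=2e^{-\nu t}$ \cite{czopnik}.

\subsection{The speed in an arbitrary field}

On a finite interval the law of $v$ is absolutely continuous with respect to planar Brownian motion, so $v$ never vanishes. The magnetic force drops out of It\^o's formula for the speed,
\begin{equation}
d|v|=\left(\frac1{|v|}-|v|+E\frac{v_x}{|v|}\right)dt+\sqrt2\,d\mathcal B .\label{speed}
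\end{equation}
The radial noise $\mathcal B$ is a standard Brownian motion by L\'evy's characterization.

We use a standard comparison argument \cite{ikeda}. Let $R$ solve Eq.~\eref{speed} with $E=0$, the same $\mathcal B$, and $R_0=|v_0|$. Then $R$ has the law of the speed of a free particle in equilibrium. The difference $Y=|v|-R$ obeys $\dot Y=-[1+1/(|v|R)]Y+Ev_x/|v|$, and therefore
\begin{equation}
\big|\,|v_t|-R_t\big|\leq D_0(t)=E(1-e^{-t}).\label{coupling}
\end{equation}
For $E=0$, the whole process $K_t$ thus has the free law in every magnetic field. This is a pathwise form of the Bohr--van Leeuwen property found in \cite{source}. From now on $E>0$.

\subsection{Asymptotic state}

Equation~\eref{langevin} satisfies H\"ormander's condition, the noise can steer any phase point to any other, and $K$ is a Lyapunov function. By Harris' theorem, applied as in \cite{mattingly}, the law converges from every initial point to a unique smooth density $P_\infty$. By Eq.~\eref{coupling}, polynomial moments converge too, as does $\langle e^{\theta K}\rangle$ for $\theta<1$.

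Define the mobility $\sigma=\langle v_x\rangle_\infty/E$, which in general depends on $E$. Stationarity of $v$ and $K$ gives
\begin{equation}
\langle(1-i\Gamma)v\rangle_\infty=E,\qquad \lim_{\tau\to\infty}\langle\Delta K\rangle=\frac{E^2}{2}\,\sigma.\label{balance}
\end{equation}

For a constant $u$, let $I_u[P]=\int P\,|\nabla\ln P+v-u|^2$. The relative entropy $\int P_t\ln(P_t/M)$ starts at zero, is nonnegative, and has time derivative $E\langle v_x\rangle-I_0[P_t]$. Since $I_0$ is convex and lower semicontinuous, averaging over a long time gives the first of the bounds
\begin{equation}
I_0[P_\infty]\leq E^2\sigma,\qquad I_E[P_\infty]\leq E^2(1-\sigma).\label{fisher}
\end{equation}
The second follows from $I_E=I_0-2E^2\sigma+E^2$. At each position $\nabla\ln P_\infty$ has zero mean, so for any function $g(r)$ the Cauchy--Schwarz inequality gives
\begin{equation}
|\langle g\,(v-u)\rangle_\infty|^2\leq\langle|g|^2\rangle_\infty\,I_u[P_\infty].\label{cs}
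\end{equation}
For $u=0$ this is the known bound on a current by the entropy production \cite{sasa,leighton}.

We can now identify the fields that leave no trace in the driven state. Equation~\eref{fisher} shows that $\sigma\leq1$, and that $\sigma=1$ forces $P_\infty=\varrho(r)M(v-E)$. Such a density is stationary exactly when $\partial_x\varrho=0$ and $\partial_y\varrho=E\Gamma\varrho$. Hence \emph{the asymptotic kinetic energy has its zero-field law if and only if $\Gamma$ depends only on $y$ and has zero spatial mean}. These stripes may be arbitrarily strong. Every other field strictly lowers the asymptotic mean.

\section{Characteristic Function and Central Moments}\label{char}

\subsection{Uniform Magnetic Field}

In our notation the result of \cite{source} is, for $|\theta|<1/s$,
\begin{equation}
Z_\omega(\theta)=\frac1{1-\theta^2s^2}\exp\left(\frac{\mu_\omega\,\theta(1+\theta)}{1-\theta^2s^2}\right),\qquad \mu_\omega=\frac{|D_\omega(\tau)|^2}{2}.\label{uniform}
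\end{equation}
The mean is $\mu_\omega$, the variance is $2s^2+2\mu_\omega$, and the third central moment is $6\mu_\omega s^2$.

The work can be included as well. With $D=D_\omega(\tau)$, \ref{appA} gives
\begin{eqnarray}
\fl \ln\langle e^{\theta\Delta K+\alpha W}\rangle=\alpha(1+\alpha)\int_0^\tau E\cdot D_\omega(t)\,dt-\ln(1-\theta^2s^2)\nonumber\\
\fl\qquad+\frac{\theta|D|^2\left[(1+\theta)(1+\alpha)^2-(1-\theta)\alpha^2\right]-2\theta^2\alpha(1+\alpha)\,\mathrm{Re}(e^{-\nu\tau}D^{*2})}{2(1-\theta^2s^2)}.\label{joint}
\end{eqnarray}
Setting $\alpha=-\theta$ yields the generating function of the heat, which was left aside in \cite{source}.

\subsection{Uniform fields are extremal}\label{main}

We now state the main result, which is proved in \ref{appB}. Let $0\leq\theta<1/s$. \emph{For every $E$ and every magnetic field $\Gamma(r)$,}
\begin{equation}
Z(\theta)\leq Z_0(\theta)\qquad\mbox{if }\ \tau\leq2\ln3.\label{dia}
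\end{equation}
\emph{Suppose in addition that $0\leq\Gamma_-\leq\Gamma(r)\leq\Gamma_+$, and define}
\begin{equation}
\Lambda(\omega)=\coth\frac\tau4-2-\frac{\omega^2\tau}{\pi^2}.
\end{equation}
\emph{Then}
\begin{eqnarray}
\fl Z(\theta)\leq Z_{\Gamma_-}(\theta)\qquad\mbox{if }\ \Gamma_-\tau<\pi\ \mbox{ and }\ (\Gamma_+-\Gamma_-)\tan\frac{\Gamma_-\tau}2<\Lambda(\Gamma_-),\label{upper}\\
\fl Z(\theta)\geq Z_{\Gamma_+}(\theta)\qquad\mbox{if }\ \Gamma_+\tau\leq\frac\pi2\ \mbox{ and }\ 4(\Gamma_+-\Gamma_-)<\Gamma_+\tau e^{-\tau}\Lambda(\Gamma_+).\label{lower}
\end{eqnarray}

The right-hand sides cannot be improved, because uniform fields attain them. The conditions involve neither $E$, nor $\theta$, nor the gradients of $\Gamma$. Since $\Lambda\sim4/\tau$ as $\tau\to0$, both hold on an initial time interval whenever $\Gamma_->0$. For example, if $1\leq\Gamma(r)\leq2$, the upper bound covers $\tau\leq1.3$ and the lower bound covers $\tau\leq0.4$. Where both apply, differentiation at $\theta=0$ gives $\mu_{\Gamma_+}\leq\langle\Delta K\rangle\leq\mu_{\Gamma_-}$, and for $\Gamma_-=\Gamma_+$ they reduce to Eq.~\eref{uniform}.

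For quantities accumulated along the path, no restriction on the time is needed. \emph{For every $\tau$, $E$ and $\Gamma(r)$,}
\begin{eqnarray}
\left\langle e^{\vartheta\int_0^\tau K\,dt}\right\rangle\leq\left\langle e^{\vartheta\int_0^\tau K\,dt}\right\rangle_0\qquad(\vartheta\geq0),\label{intK}\\
\langle e^{\alpha W}\rangle\leq\langle e^{\alpha W}\rangle_0=e^{\alpha(1+\alpha)E^2(\tau-1+e^{-\tau})}\qquad(\alpha\geq0),\label{work}\\
\langle e^{-\alpha Q}\rangle\leq\langle e^{-\alpha Q}\rangle_0\qquad(0\leq\alpha\leq1/\sqrt2).\label{heat}
\end{eqnarray}
These are also proved in \ref{appB}. The proofs of Eqs.~\eref{dia} and \eref{intK}--\eref{heat} use only the antisymmetry of the magnetic force, so they apply in three dimensions as well.

At later times, Eq.~\eref{dia} survives up to an algebraic factor. Equation~\eref{coupling} gives $\Delta K\leq[(R_\tau+D_0)^2-R_0^2]/2$, with $D_0=D_0(\tau)$. The weight $e^{\theta(R_\tau^2-R_0^2)/2}$ has mean $1/(1-\theta^2s^2)$. Under it, $R_\tau$ is the modulus of a centered Gaussian with variance $\kappa=(1+\theta s^2)/(1-\theta^2s^2)$ per component (\ref{appA}). With $z=\theta D_0\sqrt\kappa$,
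\begin{equation}
Z(\theta)\leq\frac{e^{\theta D_0^2/2}}{1-\theta^2s^2}\int_0^\infty x\,e^{-x^2/2+zx}dx.
\end{equation}
The integral is at most $(1+\sqrt{2\pi}z)e^{z^2/2}$, and $\theta D_0^2/2+z^2/2$ is the exponent in $Z_0$. Therefore
\begin{equation}
Z(\theta)\leq(1+\sqrt{2\pi}\,z)\,Z_0(\theta)\qquad\mbox{for every }\tau.\label{alltime}
\end{equation}
Section~\ref{variance} shows that the prefactor cannot be replaced by one.

\subsection{Exact range of the asymptotic mean}

By Eq.~\eref{balance}, the asymptotic mean is $\sigma$ times its zero-field value. A uniform field gives $\sigma=1/(1+\omega^2)$ \cite{source}. For a general field, take $g=1-i\Gamma$ in Eq.~\eref{cs}. The average on its left side equals $E$ for $u=0$, and $iE\langle\Gamma\rangle_\infty$ for $u=E$. Equation~\eref{fisher} then gives
\begin{equation}
\frac1{1+\langle\Gamma^2\rangle_\infty}\leq\sigma\leq1-\frac{\langle\Gamma\rangle_\infty^2}{1+\langle\Gamma^2\rangle_\infty}.\label{wiener}
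\end{equation}
These resemble the layered-medium bounds of linear conduction theory \cite{herring,milton}. Here they hold with inertia, at any driving, and without a separation of length scales.

The averages in Eq.~\eref{wiener} involve the unknown stationary density, which we now eliminate. Let $0<\Gamma_-\leq\Gamma\leq\Gamma_+$, so that $\Gamma^2\leq(\Gamma_++\Gamma_-)\Gamma-\Gamma_+\Gamma_-$. With $x=1/\langle\Gamma\rangle_\infty$ we get
\begin{equation}
\sigma\leq1-\frac1{f(x)},\qquad f(x)=(\Gamma_++\Gamma_-)x-(\Gamma_+\Gamma_--1)x^2.
\end{equation}
If $\Gamma_-(\Gamma_+-\Gamma_-)\leq2$, then $f$ increases on $[1/\Gamma_+,1/\Gamma_-]$. Otherwise it has its vertex, a maximum, inside this interval. We obtain
\begin{equation}
\fl\frac1{1+\Gamma_+^2}\leq\sigma\leq\left\{
\begin{array}{ll}
\displaystyle\frac1{1+\Gamma_-^2}&\mbox{if }\ \Gamma_-(\Gamma_+-\Gamma_-)\leq2,\\[3mm]
\displaystyle\frac{4+(\Gamma_+-\Gamma_-)^2}{(\Gamma_++\Gamma_-)^2}&\mbox{if }\ \Gamma_-(\Gamma_+-\Gamma_-)>2.
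\end{array}\right.\label{range}
\end{equation}

\emph{This interval is exactly the closure of the set of values of $\sigma$, as the cell, the field and $E$ vary.} Indeed, take stripes $\Gamma=\beta(y/L)$, with $\beta$ of period one, and $E=L^{-3}$. \ref{appC} shows that
\begin{equation}
\sigma=1-\frac{\left(\int_0^1\beta\right)^2}{1+\int_0^1\beta^2}+O(1/L).\label{stripes}
\end{equation}
Smooth profiles approaching a step between $\Gamma_-$ and $\Gamma_+$ then give every value of $1-1/f(x)$.

The lower bound in Eq.~\eref{range} is always that of the strongest uniform field. The upper bound stops being that of the weakest one at the threshold $\Gamma_-(\Gamma_+-\Gamma_-)=2$. For $10\leq\Gamma\leq30$, uniform fields leave less than one percent of the zero-field heating, while stripes can leave a quarter of it.

\subsection{Magnetic Field can increase the variance}\label{variance}

In a uniform field $\mu_\omega\leq\mu_0$, so the variance and $Z_\omega(\theta)$, for $\theta\geq0$, never exceed their zero-field values. This does not extend to all fields. \emph{There are a smooth striped field, a force $E>0$ and a number $0<\theta<1$ such that, for all sufficiently large $\tau$,}
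\begin{equation}
\mathrm{Var}\,\Delta K>\mathrm{Var}_0\,\Delta K\qquad\mbox{and}\qquad Z(\theta)>Z_0(\theta).\label{fail}
\end{equation}

The example, constructed in \ref{appC}, adds a small uniform field to asymmetric stripes of zero mean. These stripes maximize the mean kinetic energy, so the mean changes only at second order in the added field. The second moment changes at first order. Some restriction on $\tau$ in Eq.~\eref{dia} is therefore necessary.

\section{Kinetic energy distributions}\label{dist}

We first invert Eq.~\eref{uniform}. Let $n_\pm=\mu_\omega(1\pm s)/(2s^2)$. Partial fractions give
\begin{equation}
Z_\omega(\theta)=\prod_\pm\frac1{1\mp s\theta}\exp\left(\frac{\pm n_\pm s\theta}{1\mp s\theta}\right).\label{factor}
\end{equation}
Thus $\Delta K$ has the law of $s(X_+-X_-)$, where the $X_\pm$ are independent with densities $e^{-n_\pm-x}\,\mathrm I_0(2\sqrt{n_\pm x})$, and $\mathrm I_j$ is the modified Bessel function. Series for such differences of noncentral chi-square variables are known in statistics \cite{biyari,gaunt}.

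In the convolution integral we use
\begin{eqnarray}
\mathrm I_0\big(2\sqrt{n(x+y)}\big)=\sum_{j\geq0}\frac{y^j}{j!}\left(\frac nx\right)^{j/2}\mathrm I_j(2\sqrt{nx}),\\
\int_0^\infty y^je^{-2y}\,\mathrm I_0(2\sqrt{ny})\,dy=\frac{j!}{2^{j+1}}\,e^{n/2}\,\mathrm L_j(-n/2),
\end{eqnarray}
where $\mathrm L_j$ is the Laguerre polynomial. All terms are positive, so we may integrate term by term. With $x=|\Delta K|/s$, and the upper signs for $\Delta K>0$,
\begin{equation}
\fl P(\Delta K)=\frac{e^{-x-n_\pm-n_\mp/2}}{2s}\sum_{j\geq0}\frac{\mathrm L_j(-n_\mp/2)}{2^j}\left(\frac{n_\pm}x\right)^{j/2}\mathrm I_j(2\sqrt{n_\pm x}).\label{density}
\end{equation}
This covers both cases that were evaluated numerically in \cite{source}.

We next bound the probability of a large gain in an arbitrary field. Let $n_+$ take its zero-field value, and let $x>n_+$. Apply Markov's inequality to Eq.~\eref{alltime} with $s\theta=1-\sqrt{n_+/x}$. The factor of Eq.~\eref{factor} with the lower signs is at most one, and $z\leq2\sqrt2\,(n_+x)^{1/4}$. Hence, for every field and every time,
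\begin{equation}
\fl \mathrm{Prob}(\Delta K>sx)\leq\sqrt{\frac x{n_+}}\left[1+4\sqrt\pi\,(n_+x)^{1/4}\right]e^{-(\sqrt x-\sqrt{n_+})^2}.\label{tail}
\end{equation}
The term $j=0$ of Eq.~\eref{density} shows that the zero field attains this bound, up to a power of $x$, as $x\to\infty$.

The leading decay of both tails is the same in all fields. Diagonalizing the quadratic form of the free particle gives $(R_\tau^2-R_0^2)/2=s(X_+-X_-)$, now with independent unit exponentials and with $R_\tau^2\leq C(X_++X_-)$. By Eq.~\eref{coupling},
\begin{equation}
|\Delta K-s(X_+-X_-)|\leq C'\left(1+\sqrt{X_+}+\sqrt{X_-}\right).
\end{equation}
For the right tail, maximizing over $X_-$ gives an upper bound, and restricting to $X_-\leq1$ gives a lower bound. The left tail is treated in the same way. Therefore, as $k\to\infty$,
\begin{equation}
\ln\mathrm{Prob}(\pm\Delta K>k)=-\frac{k}{\sqrt{1-e^{-2\tau}}}+O(\sqrt k),
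\end{equation}
with an error that is uniform over all magnetic fields.

\section{Conclusion}\label{concl}

We have studied the kinetic energy of a driven Brownian particle in a magnetic field that varies in space. Although the dynamics is nonlinear, the uniform-field formula of \cite{source} gives optimal upper and lower bounds on the generating function over explicit time intervals. For the time-integrated kinetic energy, the work and the released heat, the zero field is extremal at all times, on the ranges given in Eqs.~\eref{intK}--\eref{heat}.

At long times, non-uniform fields behave differently from uniform ones. Stripes of zero mean along the electric field leave the kinetic energy distribution unchanged. Beyond an exact threshold, stripes can heat the particle more than any uniform field in the same range. No magnetic field raises the asymptotic mean above its zero-field value, but some raise the variance.

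We do not claim that the time intervals in Eqs.~\eref{dia}--\eref{lower}, or the range of $\alpha$ in Eq.~\eref{heat}, are the largest possible. The first time at which Eq.~\eref{dia} can fail is finite and at least $2\ln3$, and its value remains open.

\appendix

\section{Gaussian Calculation}\label{appA}

The pair $(V_\tau,V_0)$ has, per component, the Hermitian covariance matrix $\mathcal C$ with unit diagonal and $\mathcal C_{12}=e^{-\nu\tau}$. The weight $e^{\theta(|V_\tau|^2-|V_0|^2)/2}$ has mean $1/(1-\theta^2s^2)$, and it changes the covariance to
\begin{equation}
\fl\left[\mathcal C^{-1}-\mathrm{diag}(\theta,-\theta)\right]^{-1}=\frac1{1-\theta^2s^2}\left(\begin{array}{cc}1+\theta s^2&e^{-\nu\tau}\\e^{-\nu^*\tau}&1-\theta s^2\end{array}\right).
\end{equation}
If $v_\tau=V_\tau+u_\tau$ and $v_0=V_0+u_0$, with constant shifts, completing the square gives
\begin{equation}
\fl\langle e^{\theta\Delta K}\rangle=\frac1{1-\theta^2s^2}\exp\frac{\theta(1+\theta)|u_\tau|^2-\theta(1-\theta)|u_0|^2-2\theta^2\mathrm{Re}(u_\tau^*e^{-\nu\tau}u_0)}{2(1-\theta^2s^2)}.
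\end{equation}

By Eq.~\eref{linear}, $W$ is Gaussian with mean $\int_0^\tau E\cdot D_\omega\,dt$ and variance $2\langle W\rangle$. Its covariances with $V_\tau$ and $V_0$ are $D$ and $D^*$. The weight $e^{\alpha W}$ therefore has mean $e^{\alpha(1+\alpha)\langle W\rangle}$, and it produces the shifts $u_\tau=(1+\alpha)D$ and $u_0=\alpha D^*$. This proves Eqs.~\eref{joint} and \eref{uniform}.

\section{Comparison with a Uniform Field}\label{appB}

We treat all the inequalities together by considering the average of $\exp(\theta\Delta K+\int_0^\tau U\,dt)$, with $U=\alpha Ev_x+\vartheta K$. Call it $\mathcal Z$ in the field $\Gamma(r)$, and $\mathcal Z_\omega$ in a uniform reference field. We may assume that $\mathcal Z_\omega$ is finite and that $\theta,\alpha,\vartheta$ do not all vanish.

\subsection{A norm with a moving exponent}

Let $\mathcal L=\nabla^2+(E-\nu v)\cdot\nabla$ and $\delta(r)=\Gamma(r)-\omega$. By the Feynman--Kac formula, $\mathcal Z=\int\psi_\tau e^{\theta K}$, where
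\begin{equation}
\fl\partial_t\psi=(\mathcal L^\dagger+U)\psi-v\cdot\nabla_r\psi-\delta\,(iv)\cdot\nabla\psi,\qquad\psi_0=Me^{-\theta K}.
\end{equation}
Let $F_t(v)$ be the solution for $\delta=0$. Let $G_t(v)$ solve $-\partial_tG=(\mathcal L+U)G$ with $G_\tau=e^{\theta K}$. Both are exponentials of isotropic quadratic functions. Denote the linear terms of $\ln F_t$ and $\ln G_t$ by $a_t\cdot v$ and $b_t\cdot v$.

The product $\Pi_t=F_tG_t/\mathcal Z_\omega$ is a Gaussian probability density. It has some variance $\kappa_t$ per component, and mean $\kappa_t(a+b)$. The ratio $h=\psi/F$ satisfies $h_0=1$, $\int h_\tau\Pi_\tau=\mathcal Z/\mathcal Z_\omega$, and
\begin{equation}
\partial_th=\mathcal Ah-v\cdot\nabla_rh-\delta\,(iv)\cdot\nabla h-\delta\,(iv\cdot a)\,h,\label{heq}
\end{equation}
where $\mathcal A=\nabla^2+(2\nabla\ln F+\nu v-E)\cdot\nabla$. The identity $F\mathcal Ag=\mathcal L^\dagger(Fg)-g\mathcal L^\dagger F$ implies
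\begin{equation}
\frac d{dt}\int g\,\Pi=\int(\partial_tg-\mathcal Ag)\,\Pi.\label{transport}
\end{equation}

We need one growth estimate. By Eq.~\eref{heq}, $h$ is the average of $\exp(-\int\delta\,iv\cdot a\,dt)$ along a diffusion whose drift grows at most linearly in $v$. Gronwall's inequality bounds the speed of this diffusion by a constant times the sum of $1+|v|$ and the maximum modulus of a Brownian path. Since $|a_t|\leq Ct$,
\begin{equation}
|\ln h_t|\leq Ct^2(1+|v|).\label{growth}
\end{equation}
In particular, every power of $h$ is integrable against $\Pi$, with Gaussian decay at large speed.

For a function $p(t)$, define $N(t)=p^{-1}\ln\int h^p\Pi$. Let $\langle\cdots\rangle_p$ be the average with density proportional to $h^p\Pi$, and let $S\geq0$ be the relative entropy of that density with respect to $\Pi$. Take $g=h^p$ in Eq.~\eref{transport}. The streaming term integrates to zero. The rotation term is integrated by parts, using $iv\cdot\nabla\ln\Pi=iv\cdot(a+b)$. The result is
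\begin{equation}
\fl p^2\dot N=\dot p\,S-p^2(p-1)\langle|\nabla\ln h|^2\rangle_p+p\,\langle\delta\;\xi\cdot iv\rangle_p,\qquad\xi=b-(p-1)a.\label{master}
\end{equation}

We choose
\begin{equation}
p=1\pm q,\qquad q=|b|/|a|,
\end{equation}
with the upper sign for upper bounds and the lower sign for lower bounds. In every case below, $q$ is of order $1/t$ as $t\to0$, so Eq.~\eref{growth} gives $N(0^+)=0$. Since $b_\tau=0$, we have $N(\tau)=\ln(\mathcal Z/\mathcal Z_\omega)$. Where $p$ crosses zero, $N$ is continuous and equals $\int\Pi\ln h$. It is therefore enough to prove $\pm\dot N\leq0$.

\subsection{The magnetic term}

For $\omega=0$, the vectors $a$ and $b$ are positive multiples of $E$, as the formulas below show. The upper sign then gives $\xi=0$, and the magnetic field disappears from Eq.~\eref{master}. Thus
\begin{equation}
\dot q\leq0\ \mbox{ on }(0,\tau)\quad\Longrightarrow\quad\mathcal Z\leq\mathcal Z_0.\label{crit0}
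\end{equation}

For $\omega=\Gamma_\mp$ we have $\pm\delta=|\delta|$. Suppose that $\dot q<0$. Drop the gradient term in Eq.~\eref{master}, which has the favorable sign, and use the Gibbs inequality $\langle g\rangle_p-S\leq\ln\int e^g\Pi$. This gives
\begin{equation}
\pm p^2\dot N\leq|\dot q|\,\ln\int\Pi\,\exp\left(\frac{p|\delta|}{|\dot q|}\,\xi\cdot iv\right).
\end{equation}
Let $\phi=\arg a-\arg b$. Under $\Pi$, the variable $\xi\cdot iv$ is Gaussian, with mean $-\kappa_tp|a||b|\sin\phi$ and variance $2\kappa_t|b|^2(1\mp\cos\phi)$. At each position the velocity integral is thus the exponential of
\begin{equation}
\frac{\kappa_tp^2|a||b||\delta|}{|\dot q|}\left[-\sin\phi+|\delta|\,(1\mp\cos\phi)\,\frac q{|\dot q|}\right].
\end{equation}
Consequently $\pm\dot N\leq0$ whenever
\begin{equation}
(\Gamma_+-\Gamma_-)(1\mp\cos\phi)\leq-\frac{\dot q}q\,\sin\phi.\label{crit}
\end{equation}

\subsection{Kinetic energy increment}

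Take $\alpha=\vartheta=0$ and $0<\theta<1/s$. Write $t'=\tau-t$, $A=1-e^{-t}$ and $B=1-e^{-t'}$. Gaussian integration gives
\begin{equation}
a=\frac{(1+\theta)D_\omega(t)}{1+\theta A(2-A)},\qquad b=\frac{\theta\,e^{-\nu^*t'}D_\omega(t')}{1-\theta B(2-B)}.\label{ab}
\end{equation}
We claim that
\begin{equation}
-\dot q/q\geq\Lambda(\omega)\qquad\mbox{if }\ \tau\leq2\ln3\ \mbox{ and }\ \omega\tau\leq\pi.\label{claim}
\end{equation}
With $\ell(t)=d\ln|D_\omega(t)|/dt$, Eq.~\eref{ab} gives $-\dot q/q=\ell(t)+\ell(t')-1-\Theta$, where
\begin{equation}
\Theta=\frac{2(1-A)^2}{\theta^{-1}+A(2-A)}-\frac{2(1-B)^2}{\theta^{-1}-B(2-B)}.
\end{equation}

To bound $\Theta$, use $(x+y)^2/(X+Y)\leq x^2/X+y^2/Y$. Take $x=1-B$, $y=B-A$, $X=\theta^{-1}-B(2-B)>0$ and $Y=A(2-A)+B(2-B)\geq A+B$. Then $\Theta\leq2(A-B)^2/(A+B)$.

To bound $\ell$, write $|D_\omega(t)|^2=E^2A^2(1+g^2)/(1+\omega^2)$, where $g=\sin(\omega t/2)/\sinh(t/2)$ and $g^2\leq\omega^2$. Then
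\begin{equation}
\fl\ell(t)=\frac1A-1-\frac{g^2}{2(1+g^2)}\left(\coth\frac t2-\omega\cot\frac{\omega t}2\right)\geq\frac1A-1-\frac{\omega^2t}{\pi^2}.
\end{equation}
Here the bracket is at most $2(1+\omega^2)t/\pi^2$, because $\coth x\leq1/x+x/3$, and $x\cot x\geq1-4x^2/\pi^2$ on $[0,\pi/2]$.

Combining these estimates,
\begin{equation}
-\frac{\dot q}q\geq\frac4{A+B}-3-\frac{\omega^2\tau}{\pi^2}+\frac{(A-B)^2}{A+B}\left(\frac1{AB}-2\right).
\end{equation}
Now $A+B\leq2(1-e^{-\tau/2})\leq4/3$. Hence $AB\leq4/9$, and the last term is nonnegative. Also $4/(A+B)\geq1+\coth(\tau/4)$. This proves Eq.~\eref{claim}. Since $\Lambda(0)\geq0$ for $\tau\leq2\ln3$, Eq.~\eref{crit0} yields Eq.~\eref{dia}.

The conditions in Eqs.~\eref{upper} and \eref{lower} force $\Lambda>0$, so Eq.~\eref{claim} applies to them too. It remains to bound the angle. Up to positive factors,
\begin{equation}
a\propto\int_0^te^{-u}e^{i\omega u}du,\qquad b\propto\int_0^{t'}e^{u}e^{-i\omega u}du.
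\end{equation}
For $\omega\tau<\pi$ this gives $0\leq\phi\leq\omega\tau$. The condition in Eq.~\eref{upper} then implies Eq.~\eref{crit} with the upper sign.

For $\omega\tau\leq\pi/2$, the real and imaginary parts of the integrands keep their signs, and the weights vary by at most a factor $e^\tau$. Hence $\tan\arg a\geq e^{-\tau}\tan(\omega t/2)$ and $\tan(-\arg b)\geq e^{-\tau}\tan(\omega t'/2)$. Concavity of the arctangent gives $\phi\geq e^{-\tau}\omega\tau/2$, so that $\tan(\phi/2)\geq e^{-\tau}\omega\tau/4$. The condition in Eq.~\eref{lower} then implies Eq.~\eref{crit} with the lower sign. This proves both bounds.

\subsection{Work, heat and integrated kinetic energy}

Take $\omega=0$. By Eq.~\eref{crit0}, it suffices that $a$ increases with $t$ and $b$ increases with $t'$. Let $c(t)$ and $\tilde c(t')$ be the coefficients of $K$ in $\ln(F/M)$ and $\ln G$. Both solve $c'=2c^2-2c+\vartheta$, with $c(0)=-\theta$ and $\tilde c(0)=\theta$. The linear coefficients start from zero and obey
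\begin{equation}
\fl\frac{da}{dt}=(1+\alpha-c)E-(1-2c)a,\qquad\frac{db}{dt'}=(\alpha+\tilde c)E-(1-2\tilde c)b.
\end{equation}

For the work, $\theta=\vartheta=0$. Then $a=(1+\alpha)EA$ and $b=\alpha EB$, which proves Eq.~\eref{work}.

For the heat, $\theta=-\alpha$ and $\vartheta=0$. The solutions are
\begin{equation}
a=\frac{EA(1-\alpha^2A)}{1-\alpha A(2-A)},\qquad b=\frac{\alpha(1+\alpha)EB^2}{1+\alpha B(2-B)}.
\end{equation}
The second increases with $B$. The derivative of the first has the sign of $1-2\alpha^2A-\alpha(1-2\alpha^2)A^2$. For $\alpha\leq1/\sqrt2$ and $A\leq1$, this is at least $(1-\alpha)(1-2\alpha^2)\geq0$. This proves Eq.~\eref{heat}.

For the integrated kinetic energy, $\theta=\alpha=0$. Then $c$ and $\tilde c$ are the same increasing function, and finiteness of $\mathcal Z_0$ means $c(\tau)<1$. We have $b\geq0$ and $b''=-(1-2\tilde c)b'+\tilde c'(E+2b)$ with $b'(0)=0$, so $b'\geq0$. Also $a\geq0$ and $a'(0)=E$. At a first zero of $a'$ we would have $a=(1-c)E/(1-2c)\geq E$, and hence $a''=c'(2a-E)>0$, which is impossible. This proves Eq.~\eref{intK}.

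\section{Striped Fields}\label{appC}

Let $\Gamma=\beta(\zeta)$, where $\zeta=y/L$, and $\beta$ has period one and mean $\beta_0>0$. Take $E=L^{-3}$ with $L$ large. Put $w=v-E$, $J=\langle w_y\rangle$ and $\varepsilon=E\beta_0$. In this appendix averages are stationary, and integrals run over one period in $\zeta$. The constants in the error terms depend only on bounds for $\beta$, the test functions and finitely many of their derivatives.

\subsection{Mobility}

On functions of $(\zeta,w)$ the generator is
\begin{equation}
L^{-1}w_y\partial_\zeta+\nabla^2-[(1-i\beta)w]\cdot\nabla+E\beta\,\partial_{w_y}.
\end{equation}
Apply it to $\varphi$, $\varphi w_x$ and $\varphi w_y$, for arbitrary periodic $\varphi(\zeta)$. Stationarity gives, in turn,
\begin{eqnarray}
\fl\langle\varphi w_y\rangle=J\int\varphi,\qquad\langle\varphi w_x\rangle=-J\int\beta\varphi+L^{-1}\langle\varphi'w_xw_y\rangle,\label{mom1}\\
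\fl J\int(1+\beta^2)\varphi=\langle E\beta\varphi+L^{-1}\varphi'\rangle+L^{-1}\langle\varphi'(w_y^2-1)+(\beta\varphi)'w_xw_y\rangle.\label{mom2}
\end{eqnarray}
In particular $\langle w_x\rangle=-\beta_0J$, so $\sigma=1-\beta_0J/E$. Equations~\eref{fisher} and \eref{cs} give $J^2\leq I_E\leq\varepsilon J$, and hence $I_E\leq\varepsilon^2$.

Let $\varrho$ be the position marginal of $P_\infty$. The Gaussian logarithmic Sobolev inequality \cite{gross}, used at each position, bounds the relative entropy of $P_\infty$ with respect to $\varrho M(w)$ by $I_E/2$. This entropy dominates $\int(\sqrt{P_\infty}-\sqrt{\varrho M})^2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\langle\varphi\,g(w)\rangle=O(\varepsilon)\qquad\mbox{if $g$ has zero mean under }M(w),\label{small}
\end{equation}
provided $|g|^2$ has bounded averages under both densities. By Eq.~\eref{coupling}, this holds for polynomials and whenever $|g|\leq Ce^{K/4}$.

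In Eq.~\eref{mom2} choose $\varphi=\exp[-EL\int_0^\zeta(\beta-\beta_0)]=1+O(L^{-2})$. Then $E\beta\varphi+L^{-1}\varphi'=\varepsilon\varphi$, and
\begin{equation}
J=\varepsilon\left[\frac1{1+\int\beta^2}+O(1/L)\right].\label{current}
\end{equation}
This proves Eq.~\eref{stripes}.

\subsection{Second moment}

We use the Hermite hierarchy of the Kramers equation \cite{risken}, with the remainders controlled by Eq.~\eref{small}. Define $H_{jk}(w)$ by $H_{00}=1$ and
\begin{equation}
\fl wH_{jk}=H_{j+1,k}+2kH_{j,k-1},\qquad w^*H_{jk}=H_{j,k+1}+2jH_{j-1,k}.
\end{equation}
They are eigenfunctions of $\nabla^2-[(1-i\beta)w]\cdot\nabla$, with eigenvalues $-d_{jk}$, where $d_{jk}=j+k-i\beta(j-k)$. Apply the generator to $\varphi H_{jk}/d_{jk}$. For $j+k\geq2$ this gives
\begin{equation}
\langle\varphi H_{jk}\rangle=L^{-1}\langle(\varphi/d_{jk})'\,w_yH_{jk}\rangle+O(\varepsilon L^{-3}).\label{hier}
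\end{equation}
By iteration, moments of degree at least $2$, $3$ and $4$ are $O(\varepsilon/L)$, $O(\varepsilon/L^2)$ and $O(\varepsilon/L^3)$, respectively.

Up to Hermite polynomials of higher degree,
\begin{equation}
\fl w_yH_{21}\simeq-iH_{20}+2iH_{11},\qquad w_yH_{20}\simeq2iw,\qquad w_yH_{11}\simeq2w_y.
\end{equation}
Use Eq.~\eref{hier} twice, starting from $H_{21}=w(|w|^2-4)$. The leading contribution of $H_{11}$ vanishes, since $\langle\varphi'w_y\rangle=0$. With $\chi=i\beta'/[(3-i\beta)^2(1-i\beta)]$, Eq.~\eref{mom1} gives
\begin{equation}
\fl\langle H_{21}\rangle=L^{-2}\langle\chi'w\rangle+O(\varepsilon L^{-3})=JL^{-2}\int\beta'\chi+O(\varepsilon L^{-3}).
\end{equation}
The real part of the integral is
\begin{equation}
\mathcal T[\beta]=\int\frac{\beta'^2\,\beta\,(\beta^2-15)}{(9+\beta^2)^2(1+\beta^2)}.
\end{equation}

We return to the variable $v$. Stationarity of $H_{22}(v)=4K^2-16K+8$ gives $\langle H_{22}(v)\rangle=E\,\mathrm{Re}\langle H_{21}(v)\rangle$. The difference $H_{21}(v)-H_{21}(w)-E^3$ is $E$ times a polynomial with bounded coefficients and zero mean under $M(w)$, so its average is $O(\varepsilon L^{-3})$. Write $[g]=\langle g\rangle-\langle g\rangle_0$. Equations~\eref{balance} and \eref{current} now give
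\begin{equation}
[K]=-\frac{\varepsilon J}2,\qquad[K^2]=\frac{EJ}4\left(\frac{\mathcal T[\beta]+O(1/L)}{L^2}-8\beta_0\right).
\end{equation}

Choose $\beta=\beta_0+\rho\,(\cos2\pi\zeta-\cos4\pi\zeta)$. At $\beta_0=0$,
\begin{equation}
\mathcal T[\beta]=-\frac{15}{81}\int\beta\beta'^2+O(\rho^5)=\frac{5\pi^2}9\rho^3+O(\rho^5).
\end{equation}
Fix a small $\rho>0$, and then a large $L$. As $\beta_0\to0^+$, the current $J$ is positive and of order $\beta_0$. Thus $[K]$ is negative and of order $\beta_0^2$, while $[K^2]\geq C_1\beta_0$ with $C_1>0$. The variance of $K$ therefore exceeds its zero-field value.

The function $[e^{\theta K}]$ is analytic in $\theta$. By Eq.~\eref{small}, it is $O(\beta_0)$ on the complex disk $|\theta|\leq1/4$. Cauchy's estimates give, for $0<\theta\leq1/8$,
\begin{equation}
[e^{\theta K}]\geq-C\theta\beta_0^2+\frac{C_1}2\theta^2\beta_0-C\theta^3\beta_0.
\end{equation}
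This is positive if we take first $\theta$ and then $\beta_0$ small enough. As $\tau\to\infty$, $K_\tau$ becomes independent of $K_0$. Hence $\mathrm{Var}\,\Delta K\to\mathrm{Var}\,K+1$ and $Z(\theta)\to\langle e^{\theta K}\rangle/(1+\theta)$, which proves Eq.~\eref{fail}.

\end{document}
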